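\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\diam}{diam}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\D}{\mc{D}}
\newcommand{\Z}{\mc{Z}}
\newcommand{\minus}{\smallsetminus}

\begin{document}

\title{Cube complexes from cut sets with non-separating limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

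\begin{abstract}
We extend Haulmark and Manning's construction of a cube complex from a collection of divisions of a space. The cut sets need no longer shrink to points: in a Peano continuum it is enough that their limits are nowhere dense and non-separating, and this condition on the limits is optimal. For a connected Bowditch boundary, with cut points allowed, we determine exactly which $G$--finite point-convergent collections have a dual cube complex. We also compute the limit sets of the cube stabilizers.
\end{abstract}

\maketitle

\section{Introduction}

Haulmark and Manning \cite{HM26} showed how an invariant collection of cut sets in a topological space can give rise to an action on a cube complex. In this paper we weaken the hypotheses of their construction, and we show that for Peano continua the resulting condition on limits of cut sets cannot be weakened further. We then treat relatively hyperbolic groups which do have peripheral splittings, and extend the description of vertex stabilizers in \cite{HM26} from hyperbolic to relatively hyperbolic groups. We begin with the terminology needed for Theorem~\ref{thm:construction}.

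\begin{definition}[\cite{HM26}]
A \emph{division} $D$ of a space $M$ consists of a closed nowhere dense set $C_D$, the \emph{cut set}, and a partition of $M\minus C_D$ into two nonempty open sets, each having $C_D$ in its closure. We call these open sets the \emph{sides} of $D$, and write $S^*$ for the side opposite to $S$. We say $D$ \emph{separates} $A$ from $B$ if one side contains $A$ and the other contains $B$.

A collection of divisions is \emph{point-convergent} if only finitely many of them share any one cut set and, for each sequence $(C_i)$ of distinct cut sets, at most one point is the limit of a sequence $x_i\in C_i$.
\end{definition}

\begin{definition}
A \emph{dual cube complex} for a collection $\D$ of divisions is a $\CAT(0)$ cube complex, possibly of infinite dimension, with a bijection from its halfspaces to the sides of $\D$ which respects opposites and is an isomorphism for inclusion. It is \emph{$G$--equivariant} if $G$ acts on it so that this bijection is equivariant. We write $\Aut(M,\D)$ for the group of all homeomorphisms of $M$ preserving $\D$.
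\end{definition}

In an equivariant dual complex the hyperplane stabilizers are the division stabilizers. The condition on inclusions excludes uninformative complexes with the same stabilizers, such as a star with one edge for each division.

The proof of \cite[Theorem A]{HM26} produces a $G$--equivariant dual cube complex under the following hypotheses. The space $M$ is non-degenerate, path connected, $T_1$ and Baire, and the complement of each point is path connected. The group $G$ is countable. The collection $\D$ is point-convergent and $G$--finite (a finite union of orbits), and each $\Stab(D)$ has finite index in $\Stab(C_D)$. We replace these by a condition on the sets where the cut sets accumulate.

\begin{definition}
A \emph{continuum} is a nonempty, connected, sequentially compact space. A set $Z\subseteq M$ is \emph{non-cutting} if any two points of $M\minus Z$ lie in a continuum contained in $M\minus Z$.

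A sequence of sets $(C_i)$ \emph{accumulates only in $Z$} if $Z$ contains every limit of every sequence $x_k\in C_{i_k}$ with $i_1<i_2<\cdots$. Given a collection $\Z$ of subsets of $M$, we say $\D$ is \emph{$\Z$--convergent} if every sequence of distinct divisions in $\D$ has a subsequence whose cut sets accumulate only in some $Z\in\Z$.
\end{definition}

\begin{assumption}\label{as:main}
The collection $\D$ of divisions of the nonempty space $M$ is $\Z$--convergent, every $Z\in\Z$ is non-cutting, and at least one of the following holds.
\begin{enumerate}[(I)]
\item $M$ is connected, and every $Z\in\Z$ is a single point.
\item $M$ is a second countable Baire space, and every $Z\in\Z$ is meager.
\end{enumerate}
\end{assumption}

\begin{restatable}{thmA}{construction}\label{thm:construction}
Under Assumption~\ref{as:main}, $\D$ has a canonical $\Aut(M,\D)$--equivariant dual cube complex $X(\D)$. If moreover $M$ is compact, connected and Hausdorff and $\D\neq\emptyset$, then a group which preserves $\D$ and acts minimally on $M$ has no global fixed point in $X(\D)$.
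\end{restatable}

Case (I) contains \cite[Theorem A]{HM26}, with the same complex (Remark~\ref{rem:same}). It needs no hypothesis on the group or its orbits, no separation axiom, no Baire property and no paths. Case (II) also dispenses with point-convergence. This matters for applications beyond convergence groups. On a Peano continuum without cut points, a point-convergent collection can give an action with finite vertex stabilizers only if the action on $M$ is a convergence action (Proposition~\ref{prop:convergence}). Case (II) has no such limitation (Example~\ref{ex:torus}).

Our second result identifies exactly which closed sets can be allowed as limits.

\begin{restatable}{thmA}{optimal}\label{thm:optimal}
Let $\Z$ be a collection of closed subsets of a non-degenerate metric continuum $M$. The following are equivalent.
\begin{enumerate}
\item Every $\Z$--convergent collection of divisions has a dual cube complex.
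\item For every $Z\in\Z$ and all nonempty open sets $U$ and $V$, some continuum in $M\minus Z$ meets both $U$ and $V$.
\end{enumerate}
If $M$ is locally connected, they are also equivalent to each of the following.
\begin{enumerate}
\item[(3)] Every $Z\in\Z$ is nowhere dense and has connected complement.
\item[(4)] Every $\Z$--convergent collection $\D$ has an $\Aut(M,\D)$--equivariant dual cube complex.
\end{enumerate}
\end{restatable}

One might hope that for point-convergent collections it is always enough for $M$ to be a continuum without cut points. This is false, even if all the other hypotheses of \cite{HM26} are retained. The same example shows that ``meager'' cannot be replaced by ``with empty interior'' in case (II).

\begin{restatable}{thmA}{counterexample}\label{thm:counter}
The group $G=\mathrm{SL}_3(\mathbb{Z})$ acts as a convergence group on a path connected metric continuum $M$ with the following properties.
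\begin{enumerate}
\item The complement of each point has a dense path component. In particular $M$ has no cut point.
\item Some $G$--orbit of divisions is point-convergent, has trivial cut set stabilizers, and has no $G$--equivariant dual cube complex.
\end{enumerate}
\end{restatable}

A particular collection of divisions may have a dual complex even though $M$ has cut points or is disconnected. The relevant condition is the following.

\begin{definition}
A collection of divisions of a compact metric space has \emph{small sides} if, for each $\epsilon>0$, only finitely many of its members have both sides of diameter at least $\epsilon$.
\end{definition}

When $M$ is perfect, such a collection again has a canonical equivariant dual complex $X(\D)$ (Lemma~\ref{lem:small}). For Bowditch boundaries we decide when this occurs.

\begin{restatable}{thmA}{bowditch}\label{thm:bowditch}
Let $(G,\mc{P})$ be a non-elementary relatively hyperbolic pair, and let $\D$ be a nonempty, $G$--finite, point-convergent collection of divisions of $M=\partial(G,\mc{P})$. If $M$ is connected, the following are equivalent.
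\begin{enumerate}
\item $\D$ has a dual cube complex.
\item $\D$ has small sides, and hence a $G$--equivariant dual cube complex.
\item For each cut point $p$ and all $a,b\in M\minus\{p\}$, only finitely many $D\in\D$ with $p\in C_D$ separate $a$ from $b$.
\end{enumerate}
Whether or not $M$ is connected, $\D$ has small sides provided that each parabolic point lies in only finitely many cut sets and no cut set is a single conical point.
\end{restatable}

Finally we turn to stabilizers. For a cube $\sigma$ of $X(\D)$, let $G_\sigma$ be its stabilizer, let $\mc{H}(\sigma)$ be the set of sides whose halfspaces contain a vertex of $\sigma$, and put
\[K_\sigma=\bigcap_{S\in\mc{H}(\sigma)}\overline{S}.\]
By \cite[Theorem B]{HM26}, if $G$ is a one-ended hyperbolic group, $M=\partial G$ and $v$ is a vertex, then $K_v$ is the limit set $\Lambda(G_v)$. Haulmark and Manning observe that this equality can fail for Bowditch boundaries. We find the exact discrepancy.

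\begin{restatable}{thmA}{limitsets}\label{thm:limit}
Let $G$ act as a convergence group on a perfect compact metric space $M$, preserving a nonempty collection $\D$ with small sides. Let $\sigma$ be a cube of $X(\D)$.
\begin{enumerate}
\item $\Lambda(G_\sigma)\subseteq K_\sigma$, and every point of $K_\sigma$ which is conical for $G$ is conical for $G_\sigma$.
\item If the action is geometrically finite, then $G_\sigma$ is relatively quasiconvex and
\[K_\sigma=\Lambda(G_\sigma)\sqcup E_\sigma,\]
where $E_\sigma$ is the set of parabolic points in $K_\sigma$ whose stabilizer in $G_\sigma$ is finite. The set $E_\sigma$ is $G_\sigma$--finite. Unless $K_\sigma$ is a single point, $E_\sigma$ is precisely the set of parabolic points which are isolated in $K_\sigma$.
\end{enumerate}
\end{restatable}

We assume neither cocompactness, nor finite dimension, nor that hyperplane stabilizers are full. In the connected case of Theorem~\ref{thm:bowditch}, this description applies to $X(\D)$ whenever $\D$ has any dual complex at all.

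\subsection{Relation to earlier work}
All of these constructions descend from Sageev's \cite{Sag95}. Building on Cashen--Macura \cite{CM11}, Haulmark and Manning obtain vertices from a majority vote among three points. This is not suited to cut sets which do not shrink, and we use ordered lists of subsets instead. Our Lemma~\ref{lem:escape} adapts the compactness argument of \cite[Lemma 3.2]{HM26}. The implication (2)$\Rightarrow$(1) of Theorem~\ref{thm:optimal} is close to Roller's realization theorem for countable discrete poc sets \cite{Rol98}; see also \cite{NSSS05} for vertices built from an enumeration of the walls.

The proof of \cite[Theorem B]{HM26} uses the results of Groves--Manning \cite{GM23} on cocompact actions. For relatively hyperbolic groups one only expects relative cocompactness, as in Hruska--Wise \cite{HW14}. We use instead a finiteness property of the cubes (Lemma~\ref{lem:small}), and apply to it the dynamical argument given for null orbits of closed sets in \cite[Proposition 4.3]{HM26} and by Ha\"issinsky--Paoluzzi--Walsh \cite{HPW23}. Proposition~\ref{prop:convergence} is in the spirit of a theorem of Swenson \cite{Swe02}, whose hypothesis concerns the stabilizers of the sets in a null family.

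Theorem~\ref{thm:optimal} does not give an exact \emph{equivariant} criterion for continua which are not locally connected. Also, the action in Theorem~\ref{thm:counter} fixes a point. We do not know whether there is such an example with a minimal convergence action of a finitely generated group.

\section{Preliminaries}

\subsection{Orientations and dual cube complexes}
Fix a collection $\D$ of divisions of $M$. For a side $S$ we have $\overline S=M\minus S^*$. Hence, for any open set $U$,
\begin{equation}\label{eq:open}
U\cap S=\emptyset\iff U\subseteq S^*.
\end{equation}
An \emph{orientation} is a set of sides, no two disjoint, which contains exactly one side of each division. By \eqref{eq:open}, the first condition can be replaced by closure under passing to larger sides. So orientations are the ultrafilters of Sageev's construction. Two orientations are \emph{close} if they differ on only finitely many divisions.

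We use the following theorem of Nica \cite{Nic04} and Chatterji--Niblo \cite{CN05}. Let $\mc{H}$ be a collection of nonempty subsets of a set, closed under complements, such that any two points are separated by only finitely many members. Then the ultrafilters on $\mc H$ which are close to the principal ones are the vertices of a $\CAT(0)$ cube complex. Two vertices are adjacent when they differ on exactly one complementary pair, and the halfspaces are the sets $\{v\mid A\in v\}$ for $A\in\mc{H}$.

\begin{lemma}\label{lem:dual}
Let $\mc V$ be a nonempty set of pairwise close orientations. Suppose that whenever $S$ and $T$ are sides with $S\cap T\neq\emptyset$, some member of $\mc V$ contains both. Then the orientations close to those in $\mc V$ are the vertices of a dual cube complex for $\D$. It is equivariant for any group of homeomorphisms preserving $\D$ and $\mc V$.
\end{lemma}
\begin{proof}
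The set $\mc V_S=\{v\in\mc V\mid S\in v\}$ is nonempty, with complement $\mc V_{S^*}$. If $S\subseteq T$, every orientation containing $S$ contains $T$. If $S\not\subseteq T$, then $S$ meets $T^*$ by \eqref{eq:open}, so some member of $\mc V$ contains $S$ but not $T$. Thus $S\mapsto\mc V_S$ is an isomorphism for inclusion, and we apply the theorem just quoted to the sets $\mc V_S$.
\end{proof}

\subsection{Two obstructions}

\begin{lemma}\label{lem:obstruction}
Suppose $\D$ has a dual cube complex $X$.
\begin{enumerate}
\item Any two sides are separated by only finitely many divisions.
\item If $X$ is $G$--equivariant and $gS\subsetneq S$ for some $g\in G$ and some side $S$, then $\langle g\rangle$ has unbounded orbits in $X^{(1)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), choose a vertex in each of the two halfspaces. Each division in question gives a hyperplane between these vertices. For (2), choose vertices $u$ and $w$ in the halfspaces of $S^*$ and $S$. The hyperplanes of $S,gS,\dots,g^nS$ are distinct and separate $u$ from $g^nw$.
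\end{proof}

\section{Cubes from lists}

In this section we give a combinatorial criterion for the existence of a dual complex, and verify it under Assumption~\ref{as:main}.

\begin{definition}
A finite or infinite list $\mathbf A=(A_1,A_2,\dots)$ of nonempty subsets of $M$ is \emph{decisive} if each $D\in\D$ has a side containing some $A_j$. In that case, for each $D$ we take the least such $j$ and choose the side containing $A_j$. We write $v_{\mathbf A}$ for the set of chosen sides.
\end{definition}

\begin{lemma}\label{lem:list}
If $\mathbf A$ is decisive, then $v_{\mathbf A}$ is an orientation.
\end{lemma}
\begin{proof}
Suppose that disjoint sides $S$ and $T$ are chosen on account of $A_j$ and $A_k$ respectively, with $j\le k$. Then $A_j\subseteq S\subseteq T^*$, so minimality of $k$ gives $j=k$. But then $A_j\subseteq S\cap T=\emptyset$.
\end{proof}

\begin{proposition}\label{prop:criterion}
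Let $\mc T$ be an $\Aut(M,\D)$--invariant collection of nonempty subsets of $M$ which contains every side and every nonempty intersection of two sides. Suppose that
\begin{enumerate}
\item[(T1)] any two members of $\mc T$ are separated by only finitely many divisions, and
\item[(T2)] some finite list of members of $\mc T$ is decisive.
\end{enumerate}
Then $\D$ has an $\Aut(M,\D)$--equivariant dual cube complex. Its vertices are the orientations close to $v_{\mathbf A}$, for any finite decisive list $\mathbf A$ in $\mc T$.
\end{proposition}
\begin{proof}
Let $\mc V$ be the invariant set of all $v_{\mathbf A}$ with $\mathbf A$ a finite decisive list in $\mc T$. A division on which $v_{\mathbf A}$ and $v_{\mathbf B}$ differ separates an entry of $\mathbf A$ from an entry of $\mathbf B$, so these orientations are close by (T1). If $S\cap T\ne\emptyset$, placing $S\cap T$ at the head of a decisive list gives an orientation containing $S$ and $T$. Now apply Lemma~\ref{lem:dual}.
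\end{proof}

For the rest of this section we work under Assumption~\ref{as:main}. If $\D$ is empty then $X(\D)$ is a point, so we suppose it is not. A \emph{test set} means, in case (I), a set whose closure has at least two points, and in case (II), a nonempty open set. In both cases no $Z\in\Z$ contains the closure of a test set. Sides and nonempty intersections of two sides are test sets; in case (I) this is because a nonempty proper open subset of $M$ is not closed.

\begin{lemma}\label{lem:escape}
Every sequence of distinct divisions in $\D$ has a subsequence $(D_i)$ for which there are sides $T_i$ of $D_i$ and a set $Z\in\Z$ such that
\begin{enumerate}
\item each point of $M\minus Z$ lies in $T_i^*$ for all large $i$, and
\item each test set is contained in only finitely many $T_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Pass to a subsequence whose cut sets $C_i$ accumulate only in $Z\in\Z$. By sequential compactness, a continuum in $M\minus Z$ meets only finitely many $C_i$. Fix $a\in M\minus Z$, discard the finitely many terms with $a\in C_i$, and let $T_i^*$ be the side containing $a$. Any $x\in M\minus Z$ is joined to $a$ by a continuum in $M\minus Z$. For large $i$ this continuum misses $C_i$, and so lies in $T_i^*$. This proves (1).

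If $A\subseteq T_i$ for infinitely many $i$, then $\overline A$ misses $T_i^*$ for those $i$. Hence $\overline A\subseteq Z$, and $A$ is not a test set.
\end{proof}

\begin{lemma}\label{lem:test}
The test sets satisfy (T1) and (T2).
\end{lemma}
\begin{proof}
If infinitely many divisions separated two test sets, one of the two would lie in infinitely many of the sides $T_i$ given by Lemma~\ref{lem:escape}. This proves (T1).

We prove (T2) first in case (I). Cut sets are nonempty, so $M$ contains three distinct points $x,y,z$. By Lemma~\ref{lem:escape}(1), every infinite set of divisions has a member with two of these points on one side. So all but finitely many divisions have a side containing one of $\{x,y\}$, $\{y,z\}$, $\{x,z\}$. These pairs, followed by one side of each exceptional division, form a decisive list.

In case (II), let $U_1,U_2,\dots$ be a base of nonempty open sets. Suppose that for each $n$ there is a division $D_n$ neither of whose sides contains any of $U_1,\dots,U_n$. Every side contains some $U_k$, so each division occurs only finitely often in this sequence. Pass to a subsequence as in Lemma~\ref{lem:escape}. The closed sets
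\[F_N=\bigcap_{i\ge N}(M\minus T_i)\]
cover the non-meager set $M\minus Z$, so some $F_N$ contains some $U_k$. By \eqref{eq:open}, $U_k\subseteq T_i^*$ for all $i\geq N$. This contradicts the choice of the $D_n$. Hence some $(U_1,\dots,U_n)$ is decisive.
\end{proof}

We define $X(\D)$ by applying Proposition~\ref{prop:criterion} to the test sets. If both cases apply they give the same complex, since test sets for (II) are then test sets for (I).

\construction*

\begin{proof}
Only the last statement remains. Let $G$ act minimally, preserving $\D$. Every division has an infinite orbit, since otherwise the translates of its cut set would form a nonempty, closed, nowhere dense invariant set. If $G$ fixes a point of $X(\D)$, it preserves the finite set of hyperplanes crossing the smallest cube containing that point. So the fixed point is a vertex $v$.

Choose a side $V\notin v$. No translate of $V$ lies in $v$. By minimality and compactness, finitely many translates of $V$ cover $M$. Take translates $V_1,\dots,V_k$ whose \emph{closures} cover $M$, with $k$ as small as possible. Choose $g_i\in G$ so that the sides $g_iV_1$ belong to distinct divisions. After passing to a subsequence, for each $j$ the sequence $(g_iV_j)_i$ is either constant or belongs to pairwise distinct divisions.

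Apply Lemma~\ref{lem:escape} successively to the nonconstant sequences, obtaining sides $T_{j,i}$ and sets $Z_j$. All but finitely many members of $v$ contain an entry of a fixed finite list of test sets. So $T_{j,i}\notin v$ for large $i$, and therefore $T_{j,i}=g_iV_j$. It follows that a point outside $\bigcup_j Z_j$ lies in only finitely many of the closures of the nonconstant terms. It must then lie in the closure of a constant term.

The space $M$ is Baire and has no isolated point, so in either case $\bigcup_jZ_j$ is meager and has dense complement. Thus the closures of the constant terms cover $M$. There are fewer than $k$ of them, a contradiction.
\end{proof}

\begin{remark}\label{rem:same}
A point-convergent collection is $\Z$--convergent for the collection $\Z$ of points. Indeed, given distinct divisions, we may assume their cut sets $C_i$ are distinct. If these accumulate anywhere, pass to a subsequence with $x_i\in C_i$ converging to $p$. Point-convergence, applied to further subsequences, shows that they accumulate only at $p$. Since the image of a path is a continuum, the hypotheses of \cite[Theorem A]{HM26} imply case (I).

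Under those hypotheses every nonempty open set contains three points lying in no cut set \cite[Lemma A.2]{HM26}. So the halfspaces of triples used there are nested exactly as the sides are. The principal ultrafilter of such a triple is $v_{\mathbf A}$, where $\mathbf A$ lists its three pairs. Hence the two complexes agree.
\end{remark}

\begin{example}\label{ex:torus}
Let $\pi$ be the fundamental group of a closed hyperbolic surface. Choose finitely many closed geodesics so that every closed geodesic crosses one of them transversely. The endpoints of their lifts give a point-convergent collection of divisions of $S^1$. Let $\D$ consist of the preimages of these divisions under the two projections $S^1\times S^1\to S^1$. Then (II) holds, with $\Z$ the collection of circles $\{x\}\times S^1$ and $S^1\times\{x\}$.

Every nontrivial element of $\pi\times\pi$ has a power which carries some side properly into itself. By Lemma~\ref{lem:obstruction}, $\pi\times\pi$ acts freely on $X(\D)$. Its action on the torus is minimal. It is not a convergence action, because an infinite order element $(g,1)$ has infinitely many fixed points.
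\end{example}

\section{Sharpness of the assumptions}

In this section we prove Theorems~\ref{thm:optimal} and~\ref{thm:counter}.

\subsection{The admissible limits}

\optimal*

\begin{proof}
Assume (2), and let $\D$ be $\Z$--convergent. We claim that only finitely many divisions separate two given nonempty open sets. Otherwise there is a sequence of such divisions whose cut sets accumulate only in some $Z\in\Z$. The continuum given by (2) meets all of these cut sets but misses $Z$, which is impossible.

List a countable base of nonempty open sets as $\mathbf U=(U_1,U_2,\dots)$. This infinite list is decisive. For a nonempty open set $W$, let $v_W$ be the orientation given by $(W,U_1,U_2,\dots)$, and fix $k$ with $U_k\subseteq W$. Suppose $v_W$ and $v_{\mathbf U}$ differ on $D$. Then $W$ lies in a side $S$ of $D$, and $v_{\mathbf U}$ chooses $S^*$ on account of some $U_j$ with $j<k$. By the claim there are only finitely many such $D$. So the orientations $v_W$ are pairwise close. Since $v_{S\cap T}$ contains $S$ and $T$, Lemma~\ref{lem:dual} gives (1).

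Now suppose (2) fails for $Z$, $U$ and $V$. If $Z$ has interior, then by Lemma~\ref{lem:regular} it contains the cut set of a division, and we replace $Z,U,V$ by that cut set and its sides. So we may assume that $Z$ is a nowhere dense closed subset of a member of $\Z$. It is nonempty, as $M$ is a continuum. Choose divisions with sides $S$ and $T$ such that $\overline S\subseteq U\minus Z$ and $\overline T\subseteq V\minus Z$. Lemma~\ref{lem:cutwire} gives a sequence of distinct divisions separating $S$ from $T$ whose cut sets accumulate only in $Z$. Together with the divisions of $S$ and $T$ they form a $\Z$--convergent collection. It has no dual complex, by Lemma~\ref{lem:obstruction}(1).

Condition (2) implies (3): otherwise take $U$ and $V$ inside $Z$, or take them to be a separation of $M\minus Z$. If $M$ is locally connected, its connected open subsets are path connected \cite[Theorem 8.26]{Nad92}. Then (3) implies (4) by case (II) of Theorem~\ref{thm:construction}. Finally (4) implies (1).
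\end{proof}

\subsection{A continuum without cut points}

\counterexample*

\begin{proof}
Let $t\in G$ have infinite order. Let $\Gamma$ be the Cayley graph for a finite generating set containing $t$, with $G$ acting on the left. Call $\omega\colon G\to[0,1]$ \emph{monotone} if $\omega(g)\le\omega(gt)$ for all $g$. Define
\[L=\bigl\{(z,\omega)\in\Gamma\times[0,1]^G \bigm| \omega\text{ is monotone, and }\omega(g)\in\{0,1\}\text{ whenever }g\ne z\bigr\}.\]
This is a closed subset of $\Gamma\times[0,1]^G$. It is locally compact and second countable, and its projection to $\Gamma$ is proper. So the one-point compactification $M=L\cup\{\infty\}$ is metrizable. The formula $h(z,\omega)=(hz,\omega(h^{-1}\,\cdot\,))$ defines a proper action on $L$. Any sequence of distinct elements of $G$ thus converges to $\infty$ locally uniformly on $L$, and we have a convergence action on $M$.

Let $\Omega$ be the set of monotone functions $G\to\{0,1\}$. As a set, $L$ is a graph with vertex set $G\times\Omega$. It is the union of the \emph{sheets} $\Gamma\times\{\omega\}$, for $\omega\in\Omega$, and the \emph{rungs} $\{g\}\times[\omega,\omega']$, where $\omega,\omega'\in\Omega$ differ exactly at $g$.

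We prove (1). Let $x$ and $y$ be distinct points of $L$. Moving along an edge or rung if necessary, we can join $y$ to a vertex $(g,\omega)$ while avoiding $x$. Consider the two rays in its sheet through the vertices $(gt^n,\omega)$, one for $n\ge0$ and one for $n\le 0$. At least one avoids $x$, and it extends to a path ending at $\infty$. So $M\minus\{x\}$ is path connected for every $x\in L$, and so is $M$.

It remains to find a dense path component of $L$. Fix $\omega_0\in\Omega$ which is nonconstant on every coset $g\langle t\rangle$, so that it has exactly one jump on each. Let $\Omega_0$ consist of the members of $\Omega$ which differ from $\omega_0$ at finitely many places. They are obtained by moving finitely many of the jumps, and moving a jump by one step amounts to crossing a rung. So their sheets lie in a single path component $L_0$ of $L$.

On any finite subset of $G$, each $\omega\in\Omega$ agrees with a member of $\Omega_0$. So there are $\omega_n\in\Omega_0$ converging to $\omega$, and every sheet lies in $\overline{L_0}$. Whether there is a rung at $(g,\omega)$ depends only on the values of $\omega$ at $gt^{-1}$, $g$ and $gt$. Such a rung is therefore a limit of rungs at $(g,\omega_n)$. Thus $L_0$ is dense.

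For (2), put
\[S_g=\{(z,\omega)\in L\mid\omega(g)>\tfrac12\},\qquad S_g^*=\{(z,\omega)\in L\mid\omega(g)<\tfrac12\}.\]
These sets are open. The complement $C_g$ of their union in $M$ consists of $\infty$ and the midpoints of the rungs over $g$, and such rungs exist. Each of $S_g$ and $S_g^*$ contains an open half of every such rung, and also a whole sheet. So both have $C_g$ in their closure, and we obtain a division $D_g$.

We have $hS_g=S_{hg}$ and $hD_g=D_{hg}$. The sets $C_g$ are distinct, so they have trivial stabilizers. Each neighborhood of $\infty$ contains all but finitely many of them, so the orbit is point-convergent. Monotonicity gives $t^{-1}S_t=S_1\subsetneq S_t$. By Lemma~\ref{lem:obstruction}(2), $G$ would have unbounded orbits in any equivariant dual complex. But $G$ has property (T), so all of its actions on $\CAT(0)$ cube complexes, of any dimension, have bounded orbits \cite{NR98}.
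\end{proof}

In this example the cut sets accumulate only in $M\minus L_0$, which is non-cutting and has empty interior. Also, Theorem~\ref{thm:optimal} applies with $\Z=\{\{\infty\}\}$, so a non-equivariant dual complex does exist. Thus (1) and (4) of Theorem~\ref{thm:optimal} are not equivalent without local connectedness.

\section{Convergence groups and small sides}

From now on $(M,d)$ is a nonempty perfect compact metric space.

\subsection{Convergence groups and relative hyperbolicity}
A sequence $(g_i)$ of distinct elements of a group acting on $M$ is a \emph{convergence sequence}, with attracting point $a$ and repelling point $r$, if $g_i\to a$ locally uniformly on $M\minus\{r\}$. Then $(g_i^{-1})$ is a convergence sequence with $a$ and $r$ exchanged. The action is a \emph{convergence action} if every infinite subset of the group contains a convergence sequence. Equivalently, the action on the space of distinct triples is proper \cite{Bow99}. The \emph{limit set} $\Lambda(H)$ of a subgroup $H$ is the set of attracting points of convergence sequences in $H$.

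A point $x$ is \emph{conical} for $H$ if it is the repelling point of a convergence sequence $(h_i)$ in $H$ such that $h_ix$ converges to a point other than the attracting point. We say that $(h_i)$ \emph{witnesses} this. A point $p$ is \emph{parabolic} if its stabilizer $P$ has $\Lambda(P)=\{p\}$. Then $P$ acts properly on $M\minus\{p\}$, and $p$ is \emph{bounded parabolic} if this action is cocompact. The action of $G$ is \emph{geometrically finite} if every point is conical or bounded parabolic. In that case $G$ is a non-elementary relatively hyperbolic group with Bowditch boundary $M$. (So our relatively hyperbolic groups are countable, with infinite peripheral subgroups.) A subgroup is \emph{relatively quasiconvex} if its action on its own limit set is geometrically finite \cite{Hru10}.

We use the following facts.
\begin{enumerate}
\item[(C1)] A limit set with more than two points is perfect. If $\Lambda(G)=M$, then any proper closed subset of $M$ can be translated into any nonempty open set \cite[Theorems 2R and 2S]{Tuk94}.
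\item[(C2)] No point is both conical and parabolic. A geometrically finite action has finitely many orbits of parabolic points \cite{Tuk98}.
\item[(C3)] A geometrically finite action is the boundary action of a properly discontinuous isometric action on a proper hyperbolic geodesic space $Y$ \cite{Yam04,Hru10}. For $o\in Y$ and a convergence sequence $(g_i)$, the points $g_io$ converge to the attracting point.
\item[(C4)] A connected Bowditch boundary is locally connected, and all of its cut points are parabolic \cite[Theorem 1.1]{DH24}.
\end{enumerate}

\subsection{Collections with small sides}
The finiteness statement in the next lemma concerns all cubes at once, and no group is involved.

\begin{lemma}\label{lem:small}
Let $\D\ne\emptyset$ have small sides. Then Proposition~\ref{prop:criterion} applies to the collection $\mc T$ of subsets of $M$ with at least two points. Call the resulting complex $X(\D)$, and for a cube $\sigma$ put
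\[\rho(\sigma)=\inf\{\diam S\mid S\in\mc H(\sigma)\}.\]
Then $\rho(\sigma)>0$. For each $\epsilon>0$, only finitely many cubes satisfy $\rho(\sigma)\ge\epsilon$.
\end{lemma}
\begin{proof}
Since $M$ is perfect, $\mc T$ contains all nonempty open sets. A division separating $A$ from $B$ has both sides of diameter at least $\min\{\diam A,\diam B\}$, which gives (T1). Fix three points. All but finitely many divisions have a side whose closure contains at most one of them, and then the opposite side contains the other two. So the three pairs, followed by finitely many sides, form a decisive list $\mathbf A$.

All but finitely many sides in a vertex $v$ contain an entry of $\mathbf A$, so $\rho(v)>0$. Two vertices with $\rho\ge\epsilon$ can differ only on the finitely many divisions having both sides of diameter at least $\epsilon$. So there are finitely many such vertices. The statements for cubes follow, since $\rho(\sigma)$ is the least value of $\rho$ on a vertex of $\sigma$, and a cube is determined by its vertices.
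\end{proof}

Test sets of either kind belong to $\mc T$, so this complex agrees with that of Theorem~\ref{thm:construction} when both are defined. By Lemma~\ref{lem:peano}, every point-convergent collection on a Peano continuum without cut points has small sides. The next result therefore applies to all such collections.

\begin{proposition}\label{prop:convergence}
Let $G$ act on $M$ by homeomorphisms, preserving a nonempty collection $\D$ with small sides. Then $G$ acts on $M$ as a convergence group if and only if every vertex stabilizer of $X(\D)$ does. In particular this holds if the vertex stabilizers are finite.
\end{proposition}
\begin{proof}
For a triple $\theta$ of distinct points, let $V(\theta)$ be the set of vertices $v$ such that $\overline S$ contains at least two points of $\theta$ for every $S\in v$. Clearly $V(g\theta)=gV(\theta)$. If neither side of a division contains two points of $\theta$, then the closures of both sides do. So $V(\theta)$ contains $v_{\mathbf A}$ for any finite decisive list in $\mc T$ beginning with the three pairs in $\theta$.

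Let $Q$ be a compact set of triples. The function $\rho$ is bounded away from zero on $\bigcup_{\theta\in Q}V(\theta)$, so this set of vertices is finite. Every $g$ with $gQ\cap Q\ne\emptyset$ takes some vertex of this set to a vertex of this set. Hence these elements lie in finitely many cosets $g_0G_v$. If $G_v$ acts properly on triples, each coset contains only finitely many of them. So $G$ acts properly on triples. The converse is immediate.
\end{proof}

\section{Bowditch boundaries with cut points}

In this section we prove Theorem~\ref{thm:bowditch}. Throughout, the action of $G$ on $M$ is geometrically finite and $\D$ is $G$--finite and point-convergent. By compactness, for each $\epsilon>0$ only finitely many $D\in\D$ have $\diam C_D\ge\epsilon$. For $p\in M$ we write $\D_p=\{D\in\D\mid p\in C_D\}$. The main step is a Dirichlet domain argument, which shows that small sides can be checked one parabolic point at a time.

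\begin{proposition}\label{prop:local}
Suppose that no cut set is a single conical point, and that $\D_p$ has small sides for each parabolic point $p$. Then $\D$ has small sides.
\end{proposition}
\begin{proof}
Suppose not. Then there are $\epsilon>0$, a division $D$ with cut set $C$ and stabilizer $H$, and distinct translates $D_i=g_iD$ all of whose sides have diameter at least $\epsilon$. Take $Y$ and $o$ as in (C3). Choose $g_i$ within the coset $g_iH$ so that $y_i=g_i^{-1}o$ is as near to $o$ as possible. For $h\in H$ we then have $d_Y(ho,hy_i)=d_Y(o,y_i)\le d_Y(o,hy_i)$. So the Gromov product satisfies $(ho\,|\,hy_i)_o\ge\frac12d_Y(o,ho)$. Consequently, for any $h_k\in H$ and any indices $i_k$,
\begin{equation}\label{eq:dirichlet}
h_ko\to\beta\in M\quad\Longrightarrow\quad h_ky_{i_k}\to\beta .
\end{equation}
Pass to a convergence subsequence of $(g_i)$, with attracting point $a$ and repelling point $r$. Then $y_i\to r$. There are three cases.

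\medskip\noindent\emph{Case 1: $r\notin C$.} Then $r$ lies in a side $S$ of $D$, so $\diam g_i\overline{S^*}\to0$, a contradiction.

\medskip\noindent\emph{Case 2: $r\in C$ is conical.} Let $(h_k)$ be a sequence in $G$ witnessing this. As $C$ contains a second point, $\diam h_kC$ is bounded away from zero. So we may assume all $h_kD$ are equal. Replacing $h_k$ by $h_1^{-1}h_k$, we may assume $h_k\in H$. Now $h_kr\to\alpha$ and $h_ko\to\beta$ with $\alpha\ne\beta$. For fixed $k$ we have $h_ky_i\to h_kr$, so we can choose $i_k$ with $h_ky_{i_k}\to\alpha$. This contradicts \eqref{eq:dirichlet}.

\medskip\noindent\emph{Case 3: $r\in C$ is parabolic.} Let $P$ be its stabilizer in $G$, and choose a compact set $F\subseteq M\minus\{r\}$ with $PF=M\minus\{r\}$. We may assume $g_ir\to q$. Fix $z\notin\{a,q\}$. Then $g_i^{-1}z\to r$, and $g_i^{-1}z\ne r$ for large $i$. Choose $p_i\in P$ with $p_ig_i^{-1}z\in F$. No element occurs infinitely often among the $p_i$, so we may assume they are distinct. Put
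\[f_i=g_ip_i^{-1},\qquad D_i'=p_iD\in\D_r,\qquad\text{so that}\quad D_i=f_iD_i'.\]

If $f_i=f$ infinitely often, then infinitely many $D_i$ lie in $\D_{fr}$, contrary to hypothesis. So we may assume $(f_i)$ is a convergence sequence, with repelling point $r'$. We claim $r'\ne r$. Otherwise, since $f_i^{-1}z\in F$ does not tend to $r$, the attracting point of $(f_i)$ is $z$. But $f_ir=g_ir\to q\ne z$, so $r$ is conical, contradicting (C2).

Suppose the $D_i'$ take infinitely many values. Since $\D_r$ has small sides, along a subsequence $D_i'$ has a side $R_i$ with $\diam R_i\to0$. As $r\in\overline{R_i}$, these sides eventually lie in a compact neighborhood of $r$ missing $r'$. Hence $\diam f_iR_i\to0$. This is impossible, since $f_iR_i$ is a side of $D_i$.

So we may assume all $D_i'$ are equal. The elements $h_i=p_1^{-1}p_i$ are then distinct and lie in $H\cap P$, so $h_io\to r$. However
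\[h_iy_i=p_1^{-1}f_i^{-1}o\longrightarrow p_1^{-1}r'\ne r,\]
which again contradicts \eqref{eq:dirichlet}.
\end{proof}

\bowditch*

\begin{proof}
The last statement follows from Proposition~\ref{prop:local}, since there $\D_p$ is finite for each parabolic $p$. Suppose $M$ is connected, and hence a Peano continuum by (C4).

Lemma~\ref{lem:small} shows that (2) implies (1). If (2) fails, Lemma~\ref{lem:peano} gives two nonempty open sets separated by infinitely many divisions. Each of them contains a side, by (C1). So (1) fails by Lemma~\ref{lem:obstruction}(1).

A division in $\D_p$ separating $a$ from $b$ has both sides of diameter at least $\min\{d(a,p),d(b,p)\}$. So (2) implies (3).

Assume (3). A cut set with one point is a cut point, so it is not conical, by (C4) and (C2). Suppose some $\D_p$ does not have small sides. By Lemma~\ref{lem:peano}, infinitely many members of $\D_p$ separate two fixed nonempty open sets, and their cut sets converge to a cut point. That cut point must be $p$, contradicting (3). Now Proposition~\ref{prop:local} gives (2).
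\end{proof}

\begin{example}
If $M$ is connected and has a cut point $p$, then condition (3) fails for some $\D$. Let $S$ be a component of $M\minus\{p\}$. It is a side of a division with cut set $\{p\}$. The stabilizer $P$ of $p$ acts cocompactly on $M\minus\{p\}$, whose components are open. So $\Stab_P(S)$ acts cocompactly on the noncompact set $S$, and is infinite.

Choose $g$ with $g\overline S\subseteq S^*$. Then $S\cup gS$ is a side of a division $D$ with cut set $\{p,gp\}$. For each $\epsilon>0$ only finitely many $h\in G$ satisfy $\diam hC_D\ge\epsilon$, as otherwise $p$ or $gp$ would be conical. So $\Stab(C_D)$ is finite and the orbit of $D$ is point-convergent. For distinct $h_i\in\Stab_P(S)$, the sets $h_ig\overline S$ converge to $p$. Hence, given $a\in S$ and $b\in S^*$, all but finitely many $h_iD$ separate $a$ from $b$.
\end{example}

\section{Limit sets of cube stabilizers}

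We now prove the last main result, using the function $\rho$ of Lemma~\ref{lem:small}.

\limitsets*

\begin{proof}
For $x\in M$, let $Q_x$ be the compact set of points at distance at least $\rho(\sigma)/3$ from $x$. Every $S\in\mc H(\sigma)$ meets every $Q_x$.

Let $(g_i)$ be a convergence sequence in $G_\sigma$ with attracting point $a$ and repelling point $r$, and let $S\in\mc H(\sigma)$. The side $g_i^{-1}S$ lies in $\mc H(\sigma)$, so it meets $Q_r$. Thus $S$ meets each $g_iQ_r$. These sets converge to $a$, so $a\in\overline S$. This proves $\Lambda(G_\sigma)\subseteq K_\sigma$.

Next let $x\in K_\sigma$ be conical for $G$. Choose a witness $(g_i)$, so that $g_ix\to\alpha$ and $g_i\to\beta\ne\alpha$ uniformly on $Q_x$. For each $S\in\mc H(\sigma)$, the set $g_i\overline S$ contains $g_ix$ and meets $g_iQ_x$. Hence $\rho(g_i\sigma)\ge\frac12d(\alpha,\beta)$ for large $i$. By Lemma~\ref{lem:small} we may assume all $g_i\sigma$ are equal. Then $(g_1^{-1}g_i)$ lies in $G_\sigma$ and witnesses that $x$ is conical for $G_\sigma$. This proves (1). In particular $x\in\Lambda(G_\sigma)$.

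Now suppose the action is geometrically finite. For each parabolic point $p$, choose a compact set $F_p\subseteq M\minus\{p\}$ meeting every $\Stab(p)$--orbit in $M\minus\{p\}$. Let
\[\Sigma_p=\{\text{cubes }\tau\mid p\in K_\tau\text{ and }K_\tau\cap F_p\ne\emptyset\}.\]
Each $\tau\in\Sigma_p$ has $\rho(\tau)\ge d(p,F_p)$, so $\Sigma_p$ is finite.

Let $p\in K_\sigma$ be parabolic, with stabilizer $P$, and put $P_\sigma=P\cap G_\sigma$. We claim that $P_\sigma$ acts cocompactly on $K_\sigma\minus\{p\}$. Let $h_1\sigma,\dots,h_m\sigma$, with $h_j\in P$, be the $P$--translates of $\sigma$ which lie in $\Sigma_p$. Given $y\in K_\sigma\minus\{p\}$, choose $h\in P$ with $hy\in F_p$. Then $h\sigma=h_j\sigma$ for some $j$. The element $h_j^{-1}h\in P_\sigma$ moves $y$ into the compact set $K_\sigma\cap\bigcup_jh_j^{-1}F_p$, proving the claim.

If $P_\sigma$ is infinite, then $p\in\Lambda(G_\sigma)$. By the claim, $p$ is a bounded parabolic point for the action of $G_\sigma$ on $\Lambda(G_\sigma)$. If also $K_\sigma\ne\{p\}$, the $P_\sigma$--orbit of any other point of $K_\sigma$ accumulates at $p$, so $p$ is not isolated in $K_\sigma$.

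If $P_\sigma$ is finite, then $K_\sigma\minus\{p\}$ is compact, so $p$ is isolated in $K_\sigma$. Were $p$ in $\Lambda(G_\sigma)$, that limit set would have at most two points by (C1). Then $P_\sigma$ would have index at most two in the infinite group $G_\sigma$. So $p\notin\Lambda(G_\sigma)$.

Every point of $K_\sigma$ is conical or parabolic, so we have proved all of (2) except that $E_\sigma$ is $G_\sigma$--finite. For this we may assume $K_\sigma$ has at least two points. By (C2) there is a finite set $\Pi$ of orbit representatives of parabolic points. For $p\in E_\sigma$, the pair $(\sigma,p)$ is a $G$--translate of one of the finitely many pairs $(\tau,p')$ with $p'\in\Pi$ and $\tau\in\Sigma_{p'}$. Two points giving the same pair lie in the same $G_\sigma$--orbit.
\end{proof}

\begin{remark}
If $G$ is a non-elementary hyperbolic group and $M=\partial G$, there are no parabolic points. So $\Lambda(G_\sigma)=K_\sigma$ for every nonempty $G$--finite point-convergent collection with no one-point cut set, however many ends $G$ has. In general $E_\sigma$ can be nonempty. For $\mathrm{PSL}_2(\mathbb Z)$ and the divisions of the circle given by the Farey tessellation, each vertex stabilizer is finite and each $K_v$ consists of three parabolic points.
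\end{remark}

\appendix
\section{Topological lemmas}

Here $M$ is a non-degenerate metric continuum, so every cut set is nonempty.

\begin{lemma}\label{lem:regular}
Let $F\ne M$ be a closed set with nonempty interior $S$. Then $S$ is a side of a division whose cut set lies in $F\minus S$ and whose other side contains $M\minus F$. In particular, every nonempty open set contains the closure of a side of some division.
\end{lemma}
\begin{proof}
Put $S^*=M\minus\overline S$ and $C=\overline S\minus S$. The frontier $C$ of the open set $S$ is closed and nowhere dense. Since $\overline S\subseteq F$, the interior of $\overline S$ is $S$. Hence $\overline{S^*}=M\minus S=S^*\cup C$. For the last statement take $F$ to be a small closed ball.
\end{proof}

\begin{lemma}\label{lem:cutwire}
Let $Z$, $A$ and $B$ be nonempty closed sets with $A\cup B\subseteq M\minus Z$. Suppose every continuum meeting $A$ and $B$ meets $Z$. Then there is a sequence of distinct divisions separating $A$ from $B$ whose cut sets accumulate only in $Z$.
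\end{lemma}
\begin{proof}
Let $0<\delta<d(Z,A\cup B)$. No component of the compact set $\{x\mid d(x,Z)\ge\delta\}$ meets both $A$ and $B$. By the cut wire theorem \cite[Theorem 5.2]{Nad92}, this set is therefore a disjoint union of closed sets $F\supseteq A$ and $F'\supseteq B$. The open set $\{x\mid d(x,Z)>\delta\}\minus F'$ lies in $F$ and contains $A$. So Lemma~\ref{lem:regular} gives a division separating $A$ from $B$ whose cut set lies in $\{x\mid d(x,Z)=\delta\}$. Let $\delta$ run through a sequence strictly decreasing to zero.
\end{proof}

\begin{lemma}\label{lem:peano}
Suppose $M$ is locally connected, and $\D$ is point-convergent but does not have small sides. Then there are nonempty open sets $U$ and $V$, and distinct $D_i\in\D$ separating $U$ from $V$, whose cut sets converge to a cut point of $M$.
\end{lemma}
\begin{proof}
Take distinct $D_i$ whose sides $S_i$ and $S_i^*$ have diameter at least $\epsilon$. After passing to a subsequence, the cut sets $C_i$ converge to a point $p$. Choose $x_i\in S_i$ and $y_i\in S_i^*$ at distance at least $\epsilon/3$ from $p$. We may assume $x_i\to x$ and $y_i\to y$. Let $U$ and $V$ be connected open neighborhoods of $x$ and $y$ whose closures miss $p$. For large $i$ they miss $C_i$, so $U\subseteq S_i$ and $V\subseteq S_i^*$. Every path from $x$ to $y$ meets these $C_i$, and hence contains $p$. Connected open subsets of $M$ are path connected, so $M\minus\{p\}$ is disconnected.
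\end{proof}

\end{document}
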